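\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Standing assumptions}
\numberwithin{equation}{section}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}

\begin{document}

\title{Dehn twist quotients via minimal spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahmani, Hagen and Sisto proved that the quotient of a mapping class group by suitable large powers of all Dehn twists is acylindrically hyperbolic. We give a short proof of their theorem. The main step is a Greendlinger lemma in which the complexity of an element of the kernel is the least number of twist powers needed to write it. We prove it by cutting a punctured disc along a minimal spanning tree and counting. Rotating families, projection complexes and transfinite induction are not used.
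\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The group-theoretic Dehn filling theorem \cite{Osi07,GM} says that a relatively hyperbolic group stays relatively hyperbolic when one kills deep enough normal subgroups of its peripheral subgroups. Dahmani, Hagen and Sisto found an analogue for mapping class groups, with Dehn twists as the peripheral elements \cite[Theorem 1]{DHS}. The purpose of this paper is to prove it more simply.

Let $\Sigma_{g,p}$ be the oriented surface with genus $g$ and $p$ punctures. Write $DT_K$ for the normal subgroup of $MCG(\Sigma_{g,p})$ generated by the $K$-th powers of all Dehn twists.

\begin{thmi}[Dahmani--Hagen--Sisto]\label{thmi:acyl}
If $g>0$ or $p>3$, then there is an integer $K_0>0$ such that $MCG(\Sigma_{g,p})/DT_K$ is acylindrically hyperbolic whenever $K$ is a non-zero multiple of $K_0$.
\end{thmi}

\subsection*{Shortening elements of the kernel}
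The proof in \cite{DHS} has two parts. The first shows that a non-trivial $n\in DT_K$ can be simplified by a twist about a curve lying between $x$ and $nx$, for any given curve $x$. The second uses this to lift polygons from the quotient of the curve graph. The second part is short, and we keep it.

The difficulty is in the first part, \cite[Corollary 3.6]{DHS}. It rests on Dahmani's theory of composite rotating families \cite{Dah}, which builds $DT_K$ by a transfinite sequence of amalgams, and on a study of the resulting Bass--Serre trees. The complexity being reduced consists of a countable ordinal and a syllable length. We replace all of this by a direct proof of the following statement (Proposition~\ref{prop:short}). Let $|n|$ be the least number of factors $T_a^{kK}$, with $a$ a curve and $k\in\bbZ$, whose product is $n$. Let $d_c$ be the annular projection distance at the curve $c$.

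\begin{thmi}\label{thmi:short}
Let $3g-3+p\ge2$. For every $M$ there is $K_0>0$ such that the following holds for all non-zero multiples $K$ of $K_0$. Given $n\in DT_K\setminus\{1\}$ and a curve $x$, there are a curve $c$ and $t\in\langle T_c^K\rangle$ with $|tn|<|n|$, such that either $c$ is disjoint from one of $x,nx$, or $d_c(x,nx)>M$.
\end{thmi}

\subsection*{Proof strategy and earlier work}
A shortest expression for $n$ is the monodromy of a disc with $m=|n|$ punctures. An arc between two punctures determines a pair of curves, and we weight it by their intersection number. Cutting along a spanning tree of least weight gives a polygon whose corners are labelled by curves. A side coming from the tree cannot twist much about a corner, since it could then be exchanged for a lighter diagonal. A counting lemma then shows that, about a typical corner, the sides together twist only a bounded amount. But the total twisting around each puncture is about $|K|$ or more. So the remaining side, which joins $x$ to $nx$, must have large twisting. To keep disjoint curves from interfering, we colour the curves and measure twisting only in the most frequent colour.

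The closest model for this argument is Osin's proof of the Dehn filling theorem \cite{Osi07}, which builds on methods of Olshanskii. Osin minimises the number of holes in a diagram and the length of a system of cuts, and then applies a linear bound for the resulting polygon \cite[Proposition 3.2]{Osi07}. His bound uses relative hyperbolicity. Here its place is taken by the choice of weights and the elementary Lemma~\ref{lem:count}. Shortest products of conjugates are also a standard tool in small cancellation theory; see for example \cite{Del}. The colouring comes from \cite{BBF} and is used in \cite{Dah} as well, and our auxiliary labels play the role of the transfer lemma of \cite{Dah}.

Simpler versions of the rotating family method were found in \cite{BDDKPS,CM}. They concern a single projection complex, in which any two vertices project to each other, so they do not apply directly to the family of all curves.

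We quote standard properties of the curve graph and of annular projections, the colouring, and Osin's criterion for acylindrical hyperbolicity. Each is also an input to \cite{DHS}, and none concerns $DT_K$. Our argument is specific to surfaces: it does not give the axiomatic form of \cite[Theorem 2.1]{DHS}. We do not revisit the low-complexity applications in that paper.

\subsection*{Outline of the paper}
Section~\ref{sec:twist} sets up twisting numbers and proves the counting lemma. Section~\ref{sec:quotient} states the geometric form of the main result and reduces it to later statements. Section~\ref{sec:short} contains the new argument, the proof of Theorem~\ref{thmi:short}. Section~\ref{sec:lift} carries out the lifting procedure of \cite{DHS}, and Section~\ref{sec:mcg} deduces Theorem~\ref{thmi:acyl}.

\section{Curves and twisting numbers}\label{sec:twist}

\begin{assumption}
Until Section~\ref{sec:mcg}, we fix $\Sigma=\Sigma_{g,p}$ with $3g-3+p\ge 2$. Let $G=MCG(\Sigma)$ be the group of orientation-preserving mapping classes, and let $X$ be the curve graph. Once $K\neq0$ is chosen, we write $N=DT_K$.
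\end{assumption}

\subsection{The curve graph}
A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves. Two curves \emph{cross} if their geometric intersection number $i$ is positive. Otherwise they are \emph{disjoint}, which includes the case that they are equal. The twist $T_c$ fixes every curve disjoint from $c$, and $\phi T_c\phi^{-1}=T_{\phi c}$ for $\phi\in G$.

For a group acting on a connected graph, a loxodromic element $f$ is \emph{WPD} if the following holds for some (equivalently, every) vertex $x$. For each $r$ there is $j$ such that only finitely many group elements move both $x$ and $f^jx$ by at most $r$.

\begin{thm}\label{thm:known}
The following hold.
\begin{enumerate}
\item \cite[Theorem 1.1]{MM1} The graph $X$ is connected and hyperbolic.
\item \cite[Propositions 6 and 11]{BF} The group $G$ contains two independent loxodromic elements, and all its loxodromic elements are WPD.
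\item \cite[Proposition 5.8]{BBF} The curves can be partitioned into finitely many \emph{colours} so that distinct curves of the same colour cross, and some finite-index subgroup $G_0\le G$ preserves each colour.
\end{enumerate}
\end{thm}

Let $q$ be the number of colours. We take $G_0$ to be normal, so that $N\le G_0$ whenever $[G:G_0]$ divides $K$.

\subsection{Twisting numbers}
A \emph{label} is either a curve, or a set of two curves with intersection number at most $2$. We extend $i$ additively to labels, and say that a label $\mu$ \emph{crosses} $c$ if $i(\mu,c)>0$.

Fix a complete finite-area hyperbolic metric on $\Sigma$, and realise curves as geodesics. For each curve $c$, identify the compactified annular cover $A_c$ with $(\bbR/\bbZ)\times[0,1]$, preserving orientation. If $\mu$ crosses $c$, choose a lift to $A_c$ of a curve of $\mu$ that joins the two boundary circles. Lift this arc further to an arc from $(s,0)$ to $(s',1)$ in $\bbR\times[0,1]$, and put $\tau_c(\mu)=\lfloor s'-s\rfloor$. Set
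\[
\tw_c(\mu,\nu)=\tau_c(\nu)-\tau_c(\mu),\qquad d_c(\mu,\nu)=|\tw_c(\mu,\nu)|.
\]
For curves $y,z$, the number $\tw_c(y,z)$ is, up to a universal additive error, the signed intersection number in $A_c$ of any such arc over $y$ with any such arc over $z$. Thus $d_c$ is the annular projection distance of \cite[\S2.4]{MM2}, up to a universal error.

\begin{lem}\label{lem:twist}
There is an integer $\theta\ge1$ such that, for every curve $c$ and all labels $\mu,\nu$ crossing $c$:
\begin{enumerate}
\item\label{t:equiv} $|\tw_{\phi c}(\phi\mu,\phi\nu)-\tw_c(\mu,\nu)|\le\theta$ for all $\phi\in G$;
\item\label{t:power} $d_c(\mu,T_c^k\mu)\ge|k|-\theta$ for all $k\in\bbZ$;
\item\label{t:bgi} if all vertices of a geodesic $[y,z]$ in $X$ cross $c$, then $d_c(y,z)\le\theta$;
\item\label{t:upper} $d_c(\mu,\nu)\le i(\mu,\nu)+\theta$;
\item\label{t:light} if $d_c(\mu,\nu)>\theta$, then $i(\mu,c)<i(\mu,\nu)$ and $i(c,\nu)<i(\mu,\nu)$.
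\end{enumerate}
\end{lem}

\begin{proof}
For curves, \eqref{t:equiv} and \eqref{t:power} are basic properties of signed intersection numbers in $A_c$ \cite[\S2.4]{MM2}, and \eqref{t:bgi} is the Bounded Geodesic Image Theorem \cite[Theorem 3.1]{MM2}. The rest follows from an estimate of a well-known kind: there is a universal $\theta_0$ such that
\begin{equation}\label{eq:int}
i(y,z)\ge (d_c(y,z)-\theta_0)\,i(y,c)\qquad\text{for all curves $y,z$ crossing $c$.}
\end{equation}

To prove it, fix crossing lifts $\tilde c,\tilde z\subset\mathbb H^2$, and let $\alpha,\beta$ generate their respective stabilisers in $\pi_1(\Sigma)$. The lifts of $y$ that cross $\tilde c$ form $i(y,c)$ orbits under $\langle\alpha\rangle$. In each orbit, the number of lifts crossing $\tilde z$ is $d_c(y,z)$, up to a universal error.

At most one lift in each orbit crosses $\beta\tilde c$. Otherwise some geodesic would cross three disjoint lines $\tilde c$, $\beta\tilde c$, $\alpha^k\beta\tilde c$ with $k\ne0$, so one of these would separate the other two. This is impossible, as the last two lie on the same side of $\tilde c$ and at the same positive distance from it. The same applies to $\beta^{-1}\tilde c$.

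Discard these at most two lifts from each orbit. The disjoint lines $\beta^k\tilde c$ cross $\tilde z$ in the order of $k$, so the remaining lifts cross $\beta^k\tilde c$ only for $k=0$. Hence no two of them lie in the same $\langle\beta\rangle$-orbit, and those that cross $\tilde z$ give distinct intersection points of $y$ and $z$. This proves \eqref{eq:int}, and with it \eqref{t:upper} and \eqref{t:light} for curves.

By \eqref{eq:int}, the choice of a curve in a label affects $\tau_c$ by a bounded amount. So the statements pass to labels after enlarging $\theta$. For \eqref{t:light}, fix $z\in\nu$ crossing $c$ and sum the inequalities $i(y,c)<i(y,z)$ over those $y\in\mu$ that cross $c$. The other inequality is symmetric.
\end{proof}

We recover Behrstock's inequality \cite{Beh} for annuli. If the curves $b,c$ cross each other and $\mu$ crosses both, then
\begin{equation}\label{eq:beh}
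d_c(b,\mu)>\theta\quad\Longrightarrow\quad d_b(c,\mu)\le\theta,
\end{equation}
since otherwise Lemma~\ref{lem:twist}\eqref{t:light} gives $i(c,\mu)<i(b,\mu)<i(c,\mu)$.

\subsection{Counting twisting numbers}
The next lemma is a form of the tree-like behaviour of large projections studied in \cite{BBF}.

\begin{lem}\label{lem:count}
Let $V$ be a finite set of labels. Let $C\subsetneq V$ be a set of curves, each crossing every other member of $V$. For $c\in C$, let $w(c)$ be the number of values taken by $\tau_c$ on $V\setminus\{c\}$. Then
\[
\sum_{c\in C}w(c)\le 12\,\theta\,|V|.
\]
\end{lem}

\begin{proof}
Fix $x\in V\setminus C$, and order $V$ linearly so that $i(x,\cdot)$ is non-decreasing. For $c\in C$ and $v\in V\setminus\{c\}$, write $\|v\|_c=d_c(x,v)$, and put $\|c\|_c=0$. By Lemma~\ref{lem:twist}\eqref{t:light}, $\|v\|_c>\theta$ implies $c<v$. It follows that, for $b,u\in C$ and $v\in V$,
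\begin{equation}\label{eq:shadow}
b<u\ \text{ and }\ \|v\|_u>2\theta\quad\Longrightarrow\quad d_b(u,v)\le\theta .
\end{equation}
Indeed, $b<u<v$ and $\|b\|_u\le\theta$, so $d_u(b,v)>\theta$ and \eqref{eq:beh} applies.

Define the \emph{parent} of $u\in V$ to be the largest $c\in C$ with $\|u\|_c>3\theta$, if there is one. We claim that if $\|v\|_c>4\theta$, then $c$ has a child $u$ with $d_c(u,v)\le\theta$.

Let $U=\{u\in C: u>c,\ \|v\|_u>2\theta\}$. If $U$ is empty, then $v$ itself is a child of $c$. Otherwise let $u=\min U$. By \eqref{eq:shadow} we have $d_c(u,v)\le\theta$, so $\|u\|_c>3\theta$. Suppose that $\|u\|_b>3\theta$ for some $b>c$ in $C$. Then $b<u$, and \eqref{eq:shadow} gives $\|v\|_b>2\theta$. So $b\in U$, contrary to the choice of $u$. Thus $u$ is a child of $c$, proving the claim.

Each value of $\tau_c$ is therefore an integer within $4\theta$ of $\tau_c(x)$, or within $\theta$ of $\tau_c(u)$ for some child $u$ of $c$. No element has two parents, so
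\[
\sum_{c\in C}w(c)\le(8\theta+1)|C|+(2\theta+1)|V|\le12\,\theta\,|V|.\qedhere
\]
\end{proof}

\section{The quotient of the curve graph}\label{sec:quotient}

The graph $X/N$ has the $N$-orbits of curves as its vertices, two being adjacent if they have adjacent representatives. Bars denote images in $X/N$ and $G/N$. Call a path in $X$ from $y$ to $z$ \emph{$R$-bounded} if $d_c(\phi y,\phi z)\le R$ for all $\phi\in G$ and all curves $c$ crossing both $\phi y$ and $\phi z$. This property is $G$-invariant.

Here is the geometric statement behind Theorem~\ref{thmi:acyl}. Its proof fixes the constants and then appeals to Sections~\ref{sec:short} and~\ref{sec:lift}, which do not depend on it.

\begin{thm}\label{thm:quotient}
Let $x$ be a curve, and let $Q\le G$ be a finitely generated subgroup for which $h\mapsto hx$ is a quasi-isometric embedding $Q\to X$. There is $K_0>0$ such that, for every non-zero multiple $K$ of $K_0$:
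\begin{itemize}
\item $X/N$ is hyperbolic;
\item each element of $Q$ that is loxodromic on $X$ maps to a loxodromic WPD element for the action of $G/N$ on $X/N$.
\end{itemize}
\end{thm}

\begin{proof}
We first find $R\ge\theta$ such that all geodesics $[x,hx]$ with $h\in Q$ are $R$-bounded. This is known (see \cite{KL} and \cite[\S2]{DHS}), and we recall the argument.

A geodesic word for $h$ gives a sequence $x=x_0,\dots,x_l=hx$ in $Qx$. These sequences are uniform quasigeodesics, and $i(x_j,x_k)$ is bounded in terms of $|j-k|$ alone. Let $c$ cross $x_0$ and $x_l$. If $c$ crosses every vertex of $[x_0,x_l]$, then $d_c(x_0,x_l)\le\theta$. Otherwise, by the Morse lemma, $c$ is uniformly close to some $x_j$. Put $j^-=\max(0,j-L)$ and $j^+=\min(l,j+L)$. If $L$ is large enough, independently of $h$ and $c$, then each of $[x_0,x_{j^-}]$ and $[x_{j^+},x_l]$ either is a single vertex or, by the Morse lemma again, stays at distance at least $2$ from $c$. In both cases all its vertices cross $c$. Parts \eqref{t:bgi} and \eqref{t:upper} of Lemma~\ref{lem:twist} give
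\[
d_c(x,hx)\le 3\theta+i(x_{j^-},x_{j^+}),
\]
which is uniformly bounded. Translating by $\phi\in G$ adds at most $\theta$ to the bound. So $R$ exists.

Choose $K_0$ so that Proposition~\ref{prop:short} applies to all its non-zero multiples, with $M=4R$. Then $X/N$ is hyperbolic by Corollary~\ref{cor:hyp}. Let $f\in Q$ be loxodromic on $X$, hence WPD. Proposition~\ref{prop:persist}, applied to the powers of $f$, shows that $\bar f$ is loxodromic and WPD.
\end{proof}

\section{Shortenings from minimal trees}\label{sec:short}

A \emph{twist power} will mean an element $T_a^{kK}$ with $k\ne0$. Thus $|n|$ is the word length of $n\in N$ with respect to the conjugation-invariant set of twist powers. Put $B=38\,\theta q$. This section proves the following form of Theorem~\ref{thmi:short}.

\begin{prop}\label{prop:short}
Let $M\ge\theta$, and let $K$ be a multiple of $[G:G_0]$ with
\[
|K|>MB^2+(B+1)\theta.
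\]
For every $n\in N\setminus\{1\}$ and every curve $x$, there are a curve $c$ and $t\in\langle T_c^K\rangle$ with $|tn|<|n|$, such that either $c$ is disjoint from one of $x,nx$, or $d_c(x,nx)>M$.
\end{prop}

\subsection{The labelled polygon}
Write $n=t_1\cdots t_m$, where $m=|n|$ and $t_j$ is a twist power about $a_j$. Choose a colour $Y$ that contains $a_j$ for at least $m/q$ indices $j$, and call these indices \emph{special}. Note that $N$ preserves $Y$.

We shall measure twisting about curves of $Y$, so we replace the other $a_j$ by labels for which this twisting is defined. If $a_j$ lies in $Y$, or crosses every curve of $Y$, put $\lambda_j=a_j$. Otherwise $a_j$ is disjoint from some $b\in Y$ with $b\ne a_j$. Choose a curve $b'$ disjoint from $a_j$ with $i(b,b')\in\{1,2\}$, for instance a curve dual to $b$ in a pants decomposition containing $a_j$ and $b$. Put $\lambda_j=\{b,b'\}$. In all cases $t_j$ fixes $\lambda_j$. If $j$ is not special, then $\lambda_j$ crosses every curve of $Y$, and hence so do its $N$-translates. Finally, put $\lambda_0=x$.

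Let $D$ be a closed disc with marked points $o_0\in\partial D$ and $o_1,\dots,o_m$ in the interior. We call these points \emph{nodes}. The group $F=\pi_1(D\setminus\{o_1,\dots,o_m\},o_0)$ has a standard free basis $s_1,\dots,s_m$, where $s_j$ encircles $o_j$ and $s_1\cdots s_m$ is the boundary loop. Define $\rho\colon F\to N$ by $\rho(s_j)=t_j$.

Let $\tilde D$ be the universal cover of the punctured disc, with a point added for each lift of each puncture. Let $\tilde o_0$ be the base lift of $o_0$. For $j\ge1$, let $\tilde o_j$ be the point over $o_j$ with stabiliser $\langle s_j\rangle$. For $f\in F$, give the point $f\tilde o_j$ the label $\rho(f)\lambda_j$. If $j\geq1$, also assign to it the twist power $\rho(fs_jf^{-1})$. Both are well defined. When $j$ is special, we call $o_j$ and the points over it special. The label of a special point lies in $Y$, and its twist power is about that label.

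The \emph{weight} of an arc in $D$ between two nodes, with no node in its interior, is the intersection number of the labels at the ends of a lift to $\tilde D$. By equivariance, it does not depend on the lift. Consider the embedded trees in $D$ whose vertices are exactly the nodes, which meet $\partial D$ only at $o_0$, and which have $o_0$ as a leaf. Among them, choose a tree $\Gamma$ of least total weight.

Cutting $D$ along $\Gamma$ gives a polygon with two sides for each of the $m$ edges and one side for $\partial D$. Lift it to a polygon $P\subset\tilde D$ with consecutive corners
\[
v_0=\tilde o_0,\quad v_1,\ \dots,\ v_{2m-1},\quad v_{2m}=s_1\cdots s_m\tilde o_0 .
\]
Let $\mu_k$ be the label of $v_k$, so that $\mu_0=x$ and $\mu_{2m}=nx$. Only $v_0$ and $v_{2m}$ lie over $o_0$. A \emph{diagonal} is an embedded arc through the interior of $P$ joining two corners, possibly adjacent ones. Since the interior of $P$ embeds in $D$, a diagonal between corners over distinct nodes projects to an embedded arc that meets $\Gamma$ only at its ends.

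\subsection{Consequences of minimality}
We first use the minimality of $m$.

\begin{lem}\label{lem:factors}
\leavevmode
\begin{enumerate}
\item If $t$ is the twist power of a special corner, then $|t^{-1}n|<m$.
\item Special corners over distinct nodes have distinct labels.
\end{enumerate}
\end{lem}

\begin{proof}
Join $v_0$ to the one or two corners in question by diagonals that meet only at $v_0$. Their images extend to a system of $m$ arcs in $D$, one from $o_0$ to each other node, meeting only at $o_0$. The loops that follow these arcs and encircle their endpoints, taken in the appropriate order, have the boundary loop as their product. Applying $\rho$ expresses $n$ as a product of $m$ twist powers, among which are those of the given corners.

The identity $ut=t(t^{-1}ut)$ lets us move the chosen factors to the front, conjugating only the others. This proves (1). If two chosen corners had the same label, their factors could then be combined, giving $|n|<m$. This proves (2).
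\end{proof}

Let $V$ be the set of labels of all corners, and let $C\subset Y$ be the set of labels of special corners. By Lemma~\ref{lem:factors}(1), Proposition~\ref{prop:short} holds unless
\begin{equation}\label{eq:contra}
\text{every $c\in C$ crosses $x$ and $nx$, and satisfies $d_c(x,nx)\le M$.}
\end{equation}
We assume \eqref{eq:contra} for the rest of the section, and derive a contradiction.

Each $c\in C$ now crosses the labels of all non-special corners, as well as the other curves of $C$. So $x\notin C$, and Lemma~\ref{lem:count} applies to $C\subsetneq V$. Moreover, the corners labelled $c$ are all special, so by Lemma~\ref{lem:factors}(2) they lie over a single node. In particular, no two of them are adjacent.

Next we use the minimality of $\Gamma$.

\begin{lem}\label{lem:sides}
Let $c\in C$. If two adjacent corners have labels $\mu,\nu$ different from $c$, then $d_c(\mu,\nu)\le M$.
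\end{lem}

\begin{proof}
For the side over $\partial D$ this is \eqref{eq:contra}. Suppose that a side over an edge $e$ of $\Gamma$ has $d_c(\mu,\nu)>M\ge\theta$. Let $v$ be a corner labelled $c$, lying over the node $o$. By Lemma~\ref{lem:twist}\eqref{t:light}, both $i(\mu,c)$ and $i(c,\nu)$ are less than the weight of $e$.

Removing the interior of $e$ splits $\Gamma$ into two components. One end of our side lies over the component that does not contain $o$. Replace $e$ by the image of a diagonal from $v$ to that end. The result is an embedded tree on the same nodes, of smaller total weight. The new edge joins $o\ne o_0$ to an endpoint of $e$, so the valence of $o_0$ has not increased and $o_0$ is still a leaf. This contradicts the choice of $\Gamma$.
\end{proof}

\subsection{Angles at a typical node}
Define the \emph{angle} at a special corner $v_k$ to be $\tw_{\mu_k}(\mu_{k-1},\mu_{k+1})$.

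\begin{proof}[Proof of Proposition~\ref{prop:short}]
For a special node $o$, let $C_o$ be the set of labels of the corners over $o$. These sets partition $C$. The valences of $\Gamma$ sum to $2m$, and $|V|\le 2m+1\le3m$. So Lemma~\ref{lem:count} gives
\[
\sum_{o\text{ special}}\Big(\deg o+\sum_{c\in C_o}w(c)\Big)\le 2m+36\,\theta m\le38\,\theta m .
\]
There are at least $m/q$ special nodes. Hence one of them, say $o$, of valence $d$, satisfies
\[
d+\sum_{c\in C_o}w(c)\le B .
\]
Let $A$ be the sum of the angles at the $d$ corners over $o$. We estimate $A$ in two ways.

\smallskip
\textbf{Going around the node.} Fix a point $v\in\tilde D$ over $o$, with label $c$ and twist power $t$. Index the edges of the preimage of $\Gamma$ at $v$ by $\bbZ$, in rotational order. Let $\nu_l$ be the label at the far end of edge $l$, so that $\nu_d=t^{\pm1}\nu_0$.

Deck transformations carry the $d$ sectors between edges $l-1$ and $l$, for $1\le l\le d$, bijectively to the corners of $P$ over $o$. They preserve orientation. So, with the appropriate direction of indexing, edge $l-1$ always goes to the side entering the corner and edge $l$ to the side leaving it. By Lemma~\ref{lem:twist}\eqref{t:equiv}, $A$ is within $d\theta$ of
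\[
\sum_{l=1}^d\tw_c(\nu_{l-1},\nu_l)=\tw_c(\nu_0,t^{\pm1}\nu_0).
\]
Lemma~\ref{lem:twist}\eqref{t:power} now gives $|A|\ge|K|-(B+1)\theta$.

\smallskip
\textbf{Going around the polygon.} Let $c\in C_o$ be the label of exactly $r$ corners, so that $r\le d$. Deleting these corners from the cyclic sequence $v_0,\dots,v_{2m}$ leaves $r$ non-empty runs of consecutive corners. Along each run, $\tau_c$ takes at most $w(c)$ values, and by Lemma~\ref{lem:sides} it changes by at most $M$ at each step. Its net change along the run is therefore at most $Mw(c)$ in absolute value.

Across a deleted corner, $\tau_c$ changes by the angle at that corner. Its total change around the polygon is zero. So the angles at the corners labelled $c$ have a sum of absolute value at most $dMw(c)$. Summing over $c\in C_o$ gives $|A|\le MB^2$.

\smallskip
Together, the two estimates give $|K|\le MB^2+(B+1)\theta$, contrary to the hypothesis. So \eqref{eq:contra} fails, and the proposition follows.
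\end{proof}

\section{Lifting and projecting paths}\label{sec:lift}

The arguments of this section are those of \cite[\S4]{DHS}, with ordinary induction on $|n|$ in place of transfinite induction.

\begin{assumption}
Fix $R\ge\theta$, and fix $K$ as in Proposition~\ref{prop:short} for $M=4R$.
\end{assumption}

\subsection{Closing up lifts}
A path in $X/N$ lifts to $X$, edge by edge, starting at any lift of its initial vertex. The quotient map does not increase distances, so every lift of a geodesic is a geodesic.

\begin{lem}\label{lem:close}
Let $\gamma=\gamma_1\gamma_2\gamma_3\gamma_4$ be a path in $X$ from $x$ to $nx$, with $n\in N$. Suppose that each $\gamma_k$ is $R$-bounded or is a lift of a (possibly constant) geodesic of $X/N$. Then there is a closed path $\gamma'_1\gamma'_2\gamma'_3\gamma'_4$ in $X$ such that each $\gamma_k'$ has the same projection as $\gamma_k$, and is an $N$-translate of $\gamma_k$ whenever $\gamma_k$ is $R$-bounded.
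\end{lem}

\begin{proof}
We use induction on $|n|$. If $n=1$, there is nothing to do. Otherwise take $c$ and $t$ from Proposition~\ref{prop:short}.

We claim that $c$ is disjoint from a vertex $y$ of $\gamma$ which either is an endpoint of a piece $\gamma_k$, or lies on a piece that is not $R$-bounded. Indeed, if $c$ crosses the endpoints of all four pieces, then $d_c(x,nx)>4R$. So the endpoints of some piece are more than $R$ apart for $d_c$. That piece is not $R$-bounded, hence is a geodesic, and Lemma~\ref{lem:twist}\eqref{t:bgi} provides $y$.

Since $t$ fixes $y$, we can apply $t$ to the part of $\gamma$ after $y$. This gives a path from $x$ to $tnx$ with the same projection, in which each $R$-bounded piece has been translated by $1$ or by $t$. As $|tn|<|n|$, the induction hypothesis applies.
\end{proof}

\subsection{The action on the quotient}

\begin{cor}\label{cor:hyp}
The graph $X/N$ is hyperbolic.
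\end{cor}

\begin{proof}
Lift the three sides of a geodesic triangle one after another, and apply Lemma~\ref{lem:close}. This gives a geodesic triangle in $X$ that projects onto the given one. It is uniformly slim, hence so is its projection.
\end{proof}

\begin{prop}\label{prop:persist}
Let $x$ be a curve and $h\in G$, and suppose that a geodesic $\gamma_1=[x,hx]$ is $R$-bounded.
\begin{enumerate}
\item We have $d_{X/N}(\bar x,\bar h\bar x)=d_X(x,hx)$.
\item Every element of $G/N$ that moves both $\bar x$ and $\bar h\bar x$ by at most $r$ has a representative in $G$ that moves both $x$ and $hx$ by at most $r$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Follow $\gamma_1$ by a lift of a geodesic from $\bar h\bar x$ to $\bar x$. Lemma~\ref{lem:close} gives a path of length $d_{X/N}(\bar x,\bar h\bar x)$ joining the endpoints of a translate of $\gamma_1$. So $d_X(x,hx)\le d_{X/N}(\bar x,\bar h\bar x)$. The reverse inequality always holds.

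(2) Let $\bar\phi$ be such an element. Let $\gamma_2$ be a lift, starting at $hx$, of a geodesic from $\bar h\bar x$ to $\bar\phi\bar h\bar x$. It ends at $\phi hx$ for some representative $\phi$ of $\bar\phi$. Let $\gamma_3$ be the reverse of $\phi\gamma_1$. Let $\gamma_4$ be a lift, starting at $\phi x$, of a geodesic from $\bar\phi\bar x$ to $\bar x$.

Apply Lemma~\ref{lem:close}, and translate the resulting closed path by an element of $N$ so that $\gamma_1'=\gamma_1$. Then $\gamma_3'$ is the reverse of $\psi\gamma_1$ for some $\psi\in N\phi$. The paths $\gamma_2'$ and $\gamma_4'$ have length at most $r$, and they join $hx$ to $\psi hx$ and $\psi x$ to $x$, respectively.
\end{proof}

\section{Application to mapping class groups}\label{sec:mcg}

We use Osin's criterion \cite[Theorem 1.2]{Osi16}: a group is acylindrically hyperbolic if it is not virtually cyclic and acts on a hyperbolic space with a loxodromic WPD element.

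\begin{proof}[Proof of Theorem~\ref{thmi:acyl}]
Suppose first that $3g-3+p\ge2$. By Theorem~\ref{thm:known} and ping-pong, high powers of two independent loxodromic elements generate a free group $Q\le G$ of rank two whose orbit maps to $X$ are quasi-isometric embeddings. Take $K_0$ from Theorem~\ref{thm:quotient}, and let $K$ be a non-zero multiple of $K_0$. Then $X/N$ is hyperbolic, and every non-trivial element of $Q$ maps to a loxodromic WPD element of $G/N$. In particular $Q$ embeds in $G/N$, which is therefore not virtually cyclic. Osin's criterion applies.

The remaining cases are $(g,p)=(1,0)$, $(1,1)$ and $(0,4)$. Here $MCG(\Sigma_{g,p})$ maps onto $PSL_2(\bbZ)$ with finite kernel \cite[\S2.2]{FM}. Up to inversion, the Dehn twists map onto the conjugacy class of $\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$, where $e=1$ for the tori and $e=2$ for the sphere. So $MCG(\Sigma_{g,p})/DT_K$ maps with finite kernel onto the triangle group
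\[
\langle a,b\mid a^2,\ b^3,\ (ab)^{eK}\rangle .
\]
For $|K|\ge7$ it therefore acts properly and cocompactly on $\mathbb H^2$. It is then non-elementary hyperbolic, hence acylindrically hyperbolic, and we can take $K_0=7$.
\end{proof}

\end{document}
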